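\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\mb}{\mathbb}
\DeclareMathOperator\grade{grade}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Gr{Gr}

\begin{document}

\title{Structure theorems for perfect ideals from their localizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a perfect ideal of codimension $c$ is licci if its localizations at primes of height at most $N(c,k)$ are linked to complete intersections in fewer than $k$ steps. It then shares a generic example with one of these localizations. The bound does not depend on the ring, or on the number or degrees of the generators. We prove a parallel theorem for determinantal ideals. We also show that the bound on the number of links cannot be dropped: every closed set of codimension at least three is the non-licci locus of a perfect ideal of codimension three.
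\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorems of Hilbert--Burch and Buchsbaum--Eisenbud \cite{BE77} describe perfect ideals of codimension two, and Gorenstein ideals of codimension three, as specializations of generic examples. They imply that such an ideal, in a local ring of large dimension, looks like one of its localizations. For instance, if a Gorenstein ideal of codimension three needs at most $2m-1$ generators at all primes of height at most $\binom{2m+1}{2}$, then it is generated by the Pfaffians of a matrix of size at most $2m-1$.

Ni and Weyman \cite{NW} proposed further generic examples, coming from Schubert varieties. Guerrieri, Ni and Weyman proved the codimension three part of their conjecture \cite{ADE}, and classified the licci ideals of codimension three in characteristic zero \cite{GNW}. Here \emph{licci} means in the linkage class of a complete intersection. To use such a classification, one has to know that the ideal at hand is licci. The same is true of the bounds of Huneke--Ulrich \cite{HU} and Johnson \cite{J} on the heights of singular loci.

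In this paper we ask whether a structure theorem for the singularities of a perfect ideal forces the same structure theorem for the ideal itself. This is a singular form of Hartshorne's question \cite{H} on smooth varieties of small codimension. Faltings \cite{F} answered the version for complete intersections in a range which depends on the number of equations. Our concern is with singularities that are not complete intersections, and we assume nothing about the number of equations.

We obtain three results. First, being licci in a given number of steps is decided at primes of bounded height, in every codimension and every characteristic (Theorem~\ref{thm:main}). In particular, an arithmetically Cohen--Macaulay scheme of large dimension, with licci singularities of bounded multiplicity, has a licci cone (Corollary~\ref{cor:proj}). Second, the same principle holds over $\mb C$ for generic determinantal singularities (Theorem~\ref{thm:det}). These include the non-licci examples with Betti numbers $(1,6,8,3)$ and $(1,9,16,9,1)$, just beyond the Dynkin formats of \cite{NW}. Third, the principle fails for the class of all licci ideals. We determine exactly which closed sets are non-licci loci in codimension three (Theorem~\ref{thm:loci}), and we give Gorenstein counterexamples in codimension four (Theorem~\ref{thm:gor}). The bounds in the first two results are effective but large, and we do not obtain the linear range that Hartshorne's question suggests.

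In \S\ref{sec:general} we set up generic links and state the main theorem. The counterexamples are constructed in \S\ref{sec:three} and \S\ref{sec:four}. The main theorem is proved in \S\ref{sec:proof}, and determinantal ideals are treated in \S\ref{sec:det}.

\section{The general construction}\label{sec:general}

All rings are commutative and Noetherian, $c\geq2$, and the unit ideal has infinite grade. Call an ideal $I\subseteq R$ \emph{$c$-perfect} if $\grade I\geq c$ and $R/I$ has a finite free resolution
\[
\mb F\colon\quad 0\to F_c\to\cdots\to F_1\to F_0=R.
\]
In a local ring, this says that $I$ is perfect of grade $c$ or is the unit ideal. If $\varphi\colon R\to R'$ is a homomorphism with $\grade IR'\geq c$, then $\mb F\otimes R'$ resolves $R'/IR'$ by the acyclicity lemma. We then call $\varphi$, or $IR'$, a \emph{specialization}. It is a \emph{local specialization} if $\varphi$ is a local homomorphism of local rings.

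Let $\alpha_1,\dots,\alpha_c\in I$ generate an ideal $(\alpha)$ of grade at least $c$. The \emph{link} of $I$ by $\alpha$ is $I'=(\alpha):I$. We use the following standard facts \cite{PS,Go}. The ideal $I'$ is $c$-perfect, and $I=(\alpha):I'$. A resolution of $R/I'$ is obtained by mapping the Koszul complex on $\alpha$ to $\mb F$, dualizing the mapping cone, and cancelling the last term. Its total rank exceeds that of $\mb F$ by $2^c-2$.

\begin{definition}
Let $(R,\mf m)$ be local with infinite residue field, and let $I$ be $c$-perfect. We write $\ell(I)$ for the least number of links leading from $I$ to the unit ideal. If the residue field is finite, we first replace $R$ by $R[T]_{\mf mR[T]}$.
\end{definition}

Thus $\ell(I)=1$ exactly when $I$ is a complete intersection, and a proper ideal is licci exactly when $\ell(I)<\infty$. The next proposition is a quantitative form of the generic links of Huneke and Ulrich \cite{HU}. For ideals defining the whole non-licci locus, see \cite{JM} and, in codimension three, \cite{GNW}.

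\begin{prop}\label{prop:generic}
Given $c,k,b$, there is an integer $\gamma=\gamma(c,k,b)$ with the following property. Let $I\subseteq R$ be $c$-perfect, with a resolution $\mb F$ of total rank at most $b$. Then there are a $c$-perfect ideal $I_k$ in a polynomial ring over $R$ in at most $\gamma$ variables, and an ideal $\mf c\subseteq R$ with at most $\gamma$ generators, such that for every specialization $\varphi$ of $I$ to a local ring $(R',\mf m')$:
\begin{enumerate}
\item every ideal obtained from $IR'$ by $k$ links is a specialization of $I_k$;
\item $\ell(IR')\leq k$ if and only if $\varphi(\mf c)\not\subseteq\mf m'$.
\end{enumerate}
\end{prop}

\begin{proof}
We construct graded polynomial rings $R_j$ over $R$ and graded resolutions $\mb F^j$ of $c$-perfect ideals $I_j$, with $F^j_0$ generated in degree zero. Start with $R$ and $\mb F$, placed in degree zero.

Suppose that the basis of $F_1^j$ has degrees $a_1,\dots,a_m$ and maps to $f_1,\dots,f_m$. Put $a=1+\max a_l$. Form $R_{j+1}$ by adjoining variables $X_{il}$ of degree $a-a_l>0$, for $1\leq i\leq c$, and set $\alpha_i=\sum_lX_{il}f_l$. The ideal $(\alpha)$ has grade at least $c$. Indeed, primes containing $I_j$ have depth at least $c$, and where some $f_l$ is invertible the $\alpha_i$ can be taken as variables. Let $\mb F^{j+1}$ be the resolution of $I_{j+1}=(\alpha):I_jR_{j+1}$ obtained from a homogeneous comparison map.

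Let $\mf c$ be generated by the coefficients of the entries of $F_1^k\to R_k$. All ranks and degrees in the construction depend only on the ranks of $\mb F$. Hence the numbers of variables and of coefficients are bounded in terms of $c,k,b$.

Suppose that $R_j\to R'$ is a specialization of $I_j$, and that $\alpha'_1,\dots,\alpha'_c\in I_jR'$ generate an ideal of grade at least $c$. We can assign values to the new variables so that $\alpha_i\mapsto\alpha_i'$. For any such assignment, $\mb F^{j+1}\otimes R'$ is a dual mapping cone for $\alpha'$. So $I_{j+1}$ specializes to $(\alpha'):I_jR'$. This proves (1).

For (2) we may assume that $R'/\mf m'$ is infinite. The unit ideal is linked to itself. Thus if $\ell(IR')\leq k$, then $I_k$ specializes to $R'$ by (1), and some coefficient maps to a unit.

Conversely, suppose that some coefficient maps to a unit. We may assume $IR'\neq R'$, so that $\grade\mf m'\geq c$. Choose values for all the variables in $R'/\mf m'$ at which some generator of $I_k$ is nonzero. We lift these values to $R'$ one stage at a time. At stage $j$, changing the lifts alters $\alpha_i'$ by an arbitrary element of $\mf m'I_jR'$, an ideal of grade at least $c$. By prime avoidance for cosets, we can choose each $\alpha_i'$ outside the associated primes of $(\alpha_1',\dots,\alpha_{i-1}')$. Then $\grade(\alpha')\geq c$. We obtain $k$ successive links, the last of which contains a unit.
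\end{proof}

Part (2) has the following immediate consequence.

\begin{cor}\label{cor:inv}
The number $\ell$ is unchanged by local specialization. For a $c$-perfect ideal $I\subseteq R$, the set of primes $\mf p$ with $\ell(I_{\mf p})\leq k$ is open.
\end{cor}

Apply Proposition~\ref{prop:generic} to the unit ideal of $\mb Z$, resolved by $\mb Z\xrightarrow{1}\mb Z$. We obtain a $c$-perfect ideal $L_{c,k}$ in a polynomial ring $\mb Z[X]$. Linkage is symmetric, so $L_{c,k}$ specializes to every ideal with $\ell\leq k$ in a local ring with infinite residue field. Our main theorem says that it specializes to every ideal which satisfies this condition in low codimension.

\begin{thm}\label{thm:main}
For $c\geq2$ and $k\geq1$ there is an integer $N=N(c,k)$ with the following property. Let $R$ be a local ring with infinite residue field, and let $I\subset R$ be perfect of grade $c$. Suppose that $\ell(I_{\mf p})\leq k$ for every prime $\mf p$ of height at most $N$. Then:
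\begin{enumerate}
\item $\ell(I)\leq k$, so $I$ is licci and is a specialization of $L_{c,k}$;
\item there are a prime $\mf q\subset\mb Z[X]$ and a prime $\mf p\subset R$ of height at most $N$ such that $I$ and $I_{\mf p}$ are both local specializations of $(L_{c,k})_{\mf q}$.
\end{enumerate}
\end{thm}

The relation in (2) is the one that defines Herzog classes in \cite{GNW}. By Corollary~\ref{cor:inv}, $\ell$ is constant on each such class. So the theorem applies whenever the singularities belong to a prescribed finite list of classes. Here is a geometric form.

\begin{cor}\label{cor:proj}
For $c\geq2$ and $e\geq1$ there is an integer $N'$ with the following property. Let $Y\subset\mb P^n$ be an arithmetically Cohen--Macaulay subscheme of codimension $c$ over an infinite field, with $n\geq N'$. Let $I$ be its homogeneous ideal, localized at the irrelevant ideal.
\begin{enumerate}
\item If $Y$ is licci and has multiplicity at most $e$ at every point, then $I$ is licci.
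\item If $Y$ has multiplicity at most three at every point, then either $I$ is a complete intersection, or $I$ is generated by the $2\times2$ minors of a $2\times3$ matrix and $c-2$ further elements.
\end{enumerate}
\end{cor}

We defer the proofs to \S\ref{sec:proof}, and first show that $N$ cannot be chosen independently of $k$.

\section{Perfect ideals of codimension three}\label{sec:three}

We will use the following criterion of Huneke and Ulrich \cite[Corollary 5.13]{HU}.

\begin{thm}[\cite{HU}]\label{thm:HU}
Let $I$ be a homogeneous perfect ideal of grade $c$ in a standard graded polynomial ring over a field. Suppose that its generators have degree at least $d$, and that the last shifts in its minimal resolution are at most $(c-1)d$. Then $I$ is not licci at the irrelevant ideal.
\end{thm}

The criterion also applies when a variable $x$ has degree $\delta>1$. To see this, substitute $x=z^\delta$ and use Corollary~\ref{cor:inv}.

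\subsection{The format $(1,n+1,2n-2,n-2)$}
Fix $n\geq5$ and put $\delta=n-4$. Let $\Theta_1,\dots,\Theta_{n-2}$ be generic alternating $n\times n$ matrices, with entries collectively denoted by $\theta$. Let
\[
P=\mb Z[y_1,\dots,y_n,\theta],\qquad \deg y_i=1,\quad\deg\theta=0.
\]
Let $\psi$ be the $n\times(n-2)$ matrix with columns $\psi_j=\Theta_jy$, and let $\mf d$ be its ideal of maximal minors. For $n=5$ and $n=6$, these degeneracy loci are the classical projected Veronese surface and Palatini scroll. For $n=4$, the same data underlie the $E_6$ example of \cite{CLKW,NW}.

Regard $y$ as a linear form on $P^n$; it kills every $\psi_j$. Contracting the volume form with $\psi_1,\dots,\psi_{n-2}$ gives a $2$-form $\Delta$, whose coefficients generate $\mf d$ and which satisfies $y\wedge\Delta=0$. By exactness of the Koszul complex on $y$, we have $\Delta=y\wedge g$ for a linear form $g$ with coefficients of degree $\delta+1$. Contracting with $\psi_j$ gives $g(\psi_j)=0$. Thus we have a complex
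\[
\mb G\colon\quad 0\to P(-\delta-2)^{n-2}\xrightarrow{\ \psi\ }P(-\delta-1)^n\xrightarrow{\binom gy}P\oplus P(-\delta),
\]
in which both ideals of maximal minors equal $\mf d$.

Suppose that $y_1$ is inverted. The first row of $\psi$ is then a combination of the others. The entries of the other rows can replace the entries of the first columns of the $\Theta_j$ as variables. So $\mf d$ becomes the ideal of maximal minors of a generic $(n-1)\times(n-2)$ matrix. The same holds for each $y_i$. Hence $\grade\mf d=2$, and $\mb G$ is acyclic by the Buchsbaum--Eisenbud criterion.

Let $M=H_0(\mb G)$ and $U=\Spec P\smallsetminus V(y)$. The first generator of $M$ identifies $M$ with $P/\mf d$ over $U$. The depth of $M$ along $(y)$ is at least $n-2\geq2$. Therefore $M=\Gamma(U,\widetilde{P/\mf d})$, and so $M$ is a graded $P$-algebra. Call its two module generators $1$ and $\xi$. Then $\xi^2=u+v\xi$, with $u,v\in P$ of degrees $2\delta$ and $\delta$. Taking a new variable $x$ of degree $\delta$, we get
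\[
M=P[x]/J,\qquad J=(g_1+y_1x,\ \dots,\ g_n+y_nx,\ x^2-vx-u).
\]
Note that the $g_i$, $u$ and $v$ lie in $(y)$, and that
\begin{equation}\label{eq:local}
J[1/y_1]=(\mf d,\ x+g_1/y_1).
\end{equation}

\begin{prop}\label{prop:J}
The ideal $J$ is perfect of grade three. For a prime $\mf q\subset P[x]$, we have $\ell(J_{\mf q})=\infty$ if and only if $\mf q\supseteq(y,x)$.
\end{prop}

\begin{proof}
The ideal $J$ contains $\mf d$ and a monic polynomial in $x$, so its grade is at least three. Put $Q=P[x]$. Lift $x-\xi$ to $\mb G\otimes Q$, take the mapping cone, and cancel one summand $Q(-\delta)$. This gives a resolution of $Q/J$:
\begin{equation}\label{eq:res}
0\to Q(-2\delta-2)^{n-2}\to
\begin{matrix}Q(-\delta-2)^{n-2}\\ \oplus\\ Q(-2\delta-1)^n\end{matrix}\to
\begin{matrix}Q(-\delta-1)^n\\ \oplus\\ Q(-2\delta)\end{matrix}\to Q.
\end{equation}
The generators have degree at least $\delta+1$, and the last shifts equal $2(\delta+1)$. By Theorem~\ref{thm:HU} over the field $\mb Q(\theta)$, the ideal $J$ is not licci at $(y,x)$. By Corollary~\ref{cor:inv}, it is not licci at any larger prime.

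If $\mf q$ contains $(y)$ but not $x$, then $J_{\mf q}$ is the unit ideal. If $\mf q$ does not contain $(y)$, we may assume $y_1\notin\mf q$. The maximal minors of a generic $(r+1)\times r$ matrix are linked, by two of them, to those of a generic $r\times(r-1)$ matrix. Adjoining the variable $x+g_1/y_1$ to each of these linking sequences, we see from \eqref{eq:local} that $\ell(J_{\mf q})\leq n-2$.
\end{proof}

\subsection{Non-licci loci}
The non-licci locus of a perfect ideal $I$ of grade three is closed and lies in $V(I)$. So it is defined by an ideal of grade at least three. There is no other restriction.

\begin{thm}\label{thm:loci}
Let $R$ be a local ring with infinite residue field, and let $\mf a\subset R$ be a proper ideal of grade at least three. Then there is a perfect ideal $I\subset R$ of grade three whose non-licci locus is exactly $V(\mf a)$.
\end{thm}

In particular, every such ring of depth at least three has a perfect ideal which is licci on the punctured spectrum but is not licci.

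\begin{proof}
Write $\mf a=(a_1,\dots,a_n)$ with $n\geq5$. Map $P[x]$ to $R_1=R[\theta,w_1,\dots,w_n]$ by $y_i\mapsto a_i$ and $x\mapsto\sum a_iw_i$. Primes of $R_1$ containing $\mf a$ have depth at least three. Where $a_i$ is invertible, \eqref{eq:local} shows that $JR_1$ is generated by generic maximal minors and an element which can replace $w_i$ as a variable. Thus $JR_1$ is a specialization of $J$.

We now remove the variables one at a time. Let $T$ be one of them. Since $JR_1$ is perfect, the primes of depth three containing it are its associated primes, and there are finitely many. As the residue field is infinite, some $T-r$ with $r\in R$ avoids them all. Setting $T=r$ therefore keeps the grade at least three.

We arrive at a specialization $P[x]\to R$ which extends $(y,x)$ to $\mf a$. Put $I=JR$. For each prime $\mf p$ of $R$, the ideal $I_{\mf p}$ is a local specialization of $J_{\mf q}$, where $\mf q$ is the preimage of $\mf p$. The theorem follows from Proposition~\ref{prop:J} and Corollary~\ref{cor:inv}.
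\end{proof}

\section{Gorenstein ideals of codimension four}\label{sec:four}

\begin{thm}\label{thm:gor}
For every $n\geq5$, the ring $\mb C[y_1,\dots,y_n,x]$ has a graded Gorenstein ideal $K$ of codimension four which is licci at every prime containing it except the irrelevant ideal.
\end{thm}

\begin{proof}
Replace the variables $\theta$ by algebraically independent complex numbers. This is a flat base change from $P[x]$ to $Q=\mb C[y,x]$, and we keep the name $J$.

The elements $g_i+y_ix$ generate $J$ off $V(y)$. By \eqref{eq:local}, $J$ is a complete intersection at its minimal primes. Hence three general linear combinations $\alpha$ of these elements form a regular sequence which generates $J$ at its minimal primes. The link $J'=(\alpha):J$ is then geometric: $J\cap J'=(\alpha)$, and $K=J+J'$ has grade at least four. There is an exact sequence
\[
0\to J'/(\alpha)\to Q/J\to Q/K\to0 .
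\]
Its first term is $\Ext^3_Q(Q/J,Q)(-3\delta-3)$. This module is resolved by the dual of \eqref{eq:res} and is generated in degree $\delta+1$. The mapping cone has length four and last term $Q(-3\delta-3)$. So $K$ is Gorenstein of grade four, and its generators have degree at least $\delta+1$. By Theorem~\ref{thm:HU}, it is not licci at $(y,x)$.

At every other prime containing $K$, the ideals $J$ and $J'$ are licci. Ulrich \cite[Theorem 2.1]{U} proved that the sum of two geometrically linked licci ideals in a Gorenstein local ring with infinite residue field is licci. This completes the proof.
\end{proof}

These ideals also show that the Cohen--Macaulay type is not decided in bounded codimension.

\begin{prop}\label{prop:type}
For every $n\geq5$, the ring $R=\mb C[y_1,\dots,y_n]$ has a homogeneous perfect ideal of codimension three which has type three at the irrelevant ideal and type at most two at all other primes.
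\end{prop}

\begin{proof}
The ring $E=Q/K$ is a perfect $R$-module of grade three, isomorphic to $\Ext^3_R(E,R)$ up to a shift. It is cyclic at every prime other than $(y)$. It is minimally generated by $1$ and $\xi$, because $K$ is zero in degrees at most $\delta$.

For $d\gg0$, choose a regular sequence $b_1,b_2,b_3$ of degrees $d,d+\delta,d$ in the annihilator of $E$. Let $I$ be the kernel of the surjection $(b)\to E(-d)$ sending these elements to $1,\xi,0$. The sequence
\[
0\to E(-d)\to R/I\to R/(b)\to0
\]
shows that $I$ is perfect of grade three. Its dual shows that the canonical module needs at most two generators away from $(y)$. The connecting map $\Tor_3(R/(b),\mb C)\to\Tor_2(E(-d),\mb C)$ vanishes for $d\gg0$, since its source lies in degree $3d+\delta$. So the type at $(y)$ is $2+1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

To apply Proposition~\ref{prop:generic}, we need a bound on the size of a resolution. By Proposition~\ref{prop:type}, the Betti numbers cannot be controlled one at a time, so we control their sum. We use two known results.

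The first is the New Intersection Theorem \cite{Ro}. If a complex of finite free modules over a local ring $R$ lies in degrees $0,\dots,m$ and has nonzero homology of finite length, then $\dim R\leq m$.

The second is the hook theorem \cite{BR}. Let $E$ be a graded $\mb Q$-vector space whose even and odd parts have dimensions $e$ and $o$. Let the symmetric group $\mf S_n$ act on $E^{\otimes n}$ with the Koszul signs. Then the Young symmetrizer of a partition $\lambda$ of $n$ is nonzero on $E^{\otimes n}$ if and only if $\lambda_{e+1}\leq o$. The idea of measuring an object by the Schur functors which kill it is familiar from \cite{D}.

For a complex $\mb F$ and a prime $\mf p$, write $\beta(\mb F,\mf p)=\sum_i\dim H_i(\mb F\otimes\kappa(\mf p))$.

\begin{lem}\label{lem:betti}
Let $\mb F$ be a complex of finite free $R$-modules in degrees $0,\dots,c$, and let $b\geq1$. If $\beta(\mb F,\mf p)\leq b$ for all primes of height at most $4c(b+1)^3$, then this holds for all primes.
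\end{lem}

\begin{proof}
Localize at a prime which is minimal subject to $\beta>b$, and replace $\mb F$ by a minimal complex. We must show that $\dim R\leq4c(b+1)^3$. Let $p\geq0$ be the residue characteristic, so that $R$ is a $\mb Z_{(p)}$-algebra.

We choose a partition $\lambda$ of some $n\leq4(b+1)^3$ such that $\lambda_{b+1}>b$ and all hook lengths are invertible in $\mb Z_{(p)}$. If $p=0$ or $p>2b+1$, take the square of side $b+1$. Otherwise take $\lambda_i=(p-1)(2b+2-i)$ for $1\leq i\leq2b+1$. In this diagram, a box with leg $l$ has arm $(p-1)l+r$ for some $0\leq r\leq p-2$. Its hook length is $pl+r+1$, which is prime to $p$.

Dividing the Young symmetrizer by the product of the hook lengths gives an idempotent $\varepsilon\in\mb Z_{(p)}[\mf S_n]$. The summand $\mb H=\varepsilon\,\mb F^{\otimes n}$ is a minimal free complex in degrees $0,\dots,cn$. Its terms are obtained by base change from free $\mb Z_{(p)}$-modules, so their ranks can be computed over $\mb Q$.

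Let $\mf p$ be a nonmaximal prime. Then $\mb F_{\mf p}$ is the sum of a contractible complex and a free complex $\mb F'$ of total rank at most $b$. The inclusion $(\mb F')^{\otimes n}\to\mb F_{\mf p}^{\otimes n}$ is an equivariant quasi-isomorphism, and $\varepsilon(\mb F')^{\otimes n}=0$ by the hook theorem. Hence $\mb H$ has homology of finite length.

If $\mb H\neq0$, then it is not exact, by minimality. The New Intersection Theorem gives $\dim R\leq cn$. If $\mb H=0$, let $e$ and $o$ be the even and odd ranks of $\mb F$. Then $\lambda_{e+1}>o$, so $eo<n$. The differentials of $\mb F$ have at most $eo$ entries in all. At any prime containing these entries we have $\beta=e+o>b$, so the only such prime is the maximal ideal. Krull's height theorem gives $\dim R<n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $b=k2^c$ and
\[
N=\max\{\,4c(b+1)^3,\ \gamma(c,k,b),\ \gamma(c,k,2)+1\,\}.
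\]
Let $\mb F$ be the minimal resolution of $R/I$. An ideal with $\ell\leq k$ has a resolution of total rank at most $2+k(2^c-2)\leq b$. So $\beta(\mb F,\mf p)\leq b$ at all primes of height at most $N$. By Lemma~\ref{lem:betti}, the total rank of $\mb F$ is at most $b$.

Let $\mf c$ be the ideal given by Proposition~\ref{prop:generic}. If it were proper, it would have a minimal prime $\mf p$ of height at most $\gamma(c,k,b)$. We would then have $\ell(I_{\mf p})>k$, contrary to the hypothesis. Thus $\mf c=R$ and $\ell(I)\leq k$, which proves (1).

Choose a specialization $\mb Z[X]\to R$ of $L_{c,k}$ to $I$, and let $\mf q$ be the preimage of the maximal ideal. The ring $\mb Z[X]_{\mf q}$ is regular of dimension at most $N$, so $\mf qR$ has at most $N$ generators. A minimal prime $\mf p$ of $\mf qR$ has height at most $N$. Both $\mb Z[X]_{\mf q}\to R$ and $\mb Z[X]_{\mf q}\to R_{\mf p}$ are local, which proves (2).
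\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:proj}]
Take the ideal of $Y$ at a point, reduce modulo a general system of parameters for $Y$, and complete. This is a local specialization to an ideal of $\kappa[[x_1,\dots,x_c]]$, for some field $\kappa$. Its colength is the multiplicity of $Y$ at the point.

Let $H$ be the Hilbert scheme of at most $e$ points in $\mb A^c_{\mb Z}$. The universal subscheme of $H\times\mb A^c$ is flat over $H$, so it locally has free resolutions of length $c$. Its ideal contains the characteristic polynomials of $x_1,\dots,x_c$, which form a regular sequence. So this ideal is locally $c$-perfect. The open sets $\{\ell\leq k\}$ of the Noetherian scheme $H\times\mb A^c$ stabilize at some $k=k(c,e)$. By Corollary~\ref{cor:inv}, every licci point of $Y$ of multiplicity at most $e$ has $\ell\leq k$. The localizations of $I$ at nonmaximal primes are flat local extensions of local ideals of $Y$. So (1) follows from Theorem~\ref{thm:main}.

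In suitable coordinates, an ideal of colength at most three is $(x_1^j,x_2,\dots,x_c)$ or $(x_1,x_2)^2+(x_3,\dots,x_c)$. These ideals have $\ell\leq2$ and total Betti number at most $3\cdot2^{c-1}$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:betti}, the same is true of $I$.

If $\ell(I)=2$, then $I=(\alpha):(z)=(\alpha,\det A)$, where $z$ and $\alpha=Az$ are regular sequences. After changing bases, $A$ is the direct sum of an identity matrix and an $s\times s$ matrix with entries in the maximal ideal. The comparison map $\bigwedge A$ has rank $2^{c-s}$ over the residue field. So the total Betti number of $R/I$ is $2^{c+1}-2^{c-s+1}$, which forces $s\leq2$. The value $s=1$ gives a complete intersection. For $s=2$, the elements $\alpha_1,\alpha_2,\det A$ are the maximal minors of a $2\times3$ matrix. This proves (2).
\end{proof}

\section{Determinantal ideals}\label{sec:det}

Fix $r,s\geq0$ with $r+s>0$, and put $c=(r+1)(s+1)$. For $t\geq1$, let $J_t$ be the ideal of $t\times t$ minors of a generic $(t+r)\times(t+s)$ matrix over $\mb C$. We say that an ideal in a local $\mb C$-algebra has \emph{type $J_t$} if, after some flat local extension, it is generated by the $t\times t$ minors of a matrix of this size whose entries form a regular sequence in the maximal ideal. For example, the product of the generic determinantal variety with a smooth variety has type $J_t$ along its deepest stratum.

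\begin{thm}\label{thm:det}
Given $r,s,t_0$, there is an integer $N$ with the following property. Let $R=\mb C[[z_1,\dots,z_D]]$ with $D>N$, and let $I\subset R$ be perfect of grade $c$. Suppose that, for every nonmaximal prime $\mf p\supseteq I$, the ideal $I_{\mf p}$ has type $J_t$ for some $t\leq t_0$ depending on $\mf p$. Then, for some $t\leq t_0$, the ideal $I$ is generated by the $t\times t$ minors of a $(t+r)\times(t+s)$ matrix whose entries form a regular sequence.
\end{thm}

Linkage is of no use here, since these ideals are in general not licci. We use their symmetry instead. Let $t\geq2$. Write $V$ for the space of matrices, $v=\dim V$, $S=\mb C[V]$, and $f$ for the row vector of minors generating $J=J_t$. We need three classical facts.
\begin{itemize}
\item The ideal $J$ is perfect of grade $c$, and its minimal presentation matrix $\phi$ has linear entries \cite{L}. These span $V^*$, which is an irreducible representation of $GL_{t+r}\times GL_{t+s}$.
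\item The ring $S/J$ is rigid: every homomorphism $J\to S/J$ is induced by a derivation of $S$ \cite[Theorem 15.10]{BV}.
\item The subgroup of $GL(V)$ preserving $J$ is reductive. Indeed, it preserves the iterated singular loci, and hence the Segre variety of matrices of rank one. So its identity component is the image of $GL_{t+r}\times GL_{t+s}$.
\end{itemize}

Let $W=\Hom(\mb C^{b_2},\mb C^{b_1})$ be the space of matrices of the size of $\phi$, and view $\phi$ as an injective linear map $V\to W$. Put $\Gamma=GL(V)\times GL_{b_1}\times GL_{b_2}$.

\begin{lem}\label{lem:affine}
The orbits $\mathcal O=\Gamma\cdot\phi\subset\Hom(V,W)$ and $\mathcal O'=\Gamma\cdot\phi(V)\subset\Gr(v,W)$ are affine varieties.
\end{lem}

\begin{proof}
Two ideals of $S$ of grade at least two which are isomorphic as modules are equal, and their automorphisms are scalars. So the stabilizer $H$ of $\phi$ is an extension of the group preserving $J$ by $\mb C^*$. It is therefore reductive. So is $H\cdot GL(V)$, the stabilizer of $\phi(V)$. The quotient of $\Gamma$ by a reductive subgroup is affine.
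\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $t$ be the largest value that occurs at a nonmaximal prime. The Betti numbers of $J_t$ are nondecreasing in $t$, by localization, and the number of generators is strictly increasing. For $N$ large, Lemma~\ref{lem:betti} shows that $I$ has the Betti numbers of $J_t$. If $t=1$, then $I$ is a complete intersection and we are done. So let $t\geq2$, and take $N\geq\dim W+2$.

Let $d\in W\otimes R$ be a minimal presentation matrix of $I$, and let $\mf a$ be the ideal of its entries. Let $Z$ be the punctured spectrum of $R/\mf a$. At a prime $\mf p\in Z$, the ideal $I_{\mf p}$ needs $b_1$ generators, so it has type $J_t$. By uniqueness of minimal resolutions, over a flat local extension of $R_{\mf p}$ we have
\begin{equation}\label{eq:model}
d=A_1\,\phi(x')\,A_2,
\end{equation}
where $A_1,A_2$ are invertible and $x'$ is a regular sequence of length $v$. In particular, $x'$ generates the extension of $\mf a$.

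\emph{Step 1: $\mf a$ is a complete intersection.}
On $Z$, the module $\mf a/\mf a^2$ is a locally free quotient of $W^*\otimes\mathcal O_Z$ of rank $v$. It defines a morphism $Z\to\Gr(v,W)$, whose image lies in $\mathcal O'$ by \eqref{eq:model}.

Each irreducible component of $V(\mf a)$ has dimension at least two, and its normalization is the spectrum of a complete normal local domain. Since $\mathcal O'$ is affine, the morphism extends over the closed point of each normalization. Choose a linear map $\pi\colon W\to V$ which is bijective on each of the finitely many subspaces attached to these closed points. This is an open condition, so it holds at every point of $Z$. Thus the coordinates $x_1,\dots,x_v$ of $x=\pi(d)$ generate $\mf a$ at every point of $Z$.

It follows that $Z$ is open and closed in the punctured spectrum of $R/(x)$. The latter is connected by Grothendieck's connectedness theorem, because $D-v\geq2$. Hence $V(x)=V(\mf a)$, and this set has codimension $v$. So $x$ is a regular sequence, and $B=R/(x)$ has depth at least two. The submodule $\mf a/(x)$ of $B$ has finite length, so $\mf a=(x)$.

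\emph{Step 2: the leading terms.}
Write $d=\chi(x)$ with $\chi\in\Hom(V,W)\otimes R$. The class $\bar\chi$ of $\chi$ modulo $\mf a$ is unique, because $\mf a/\mf a^2$ is free on $x$. By \eqref{eq:model}, the morphism $\bar\chi\colon\Spec B\to\Hom(V,W)$ factors through the subscheme $\mathcal O$ over $Z$; this can be checked after flat local extensions. Since $\mathcal O$ is affine and $B$ has depth at least two, we get $\bar\chi\in\mathcal O(B)$.

The map $\Gamma\to\mathcal O$ is smooth and surjective, and $B$ is complete with residue field $\mb C$. So $\bar\chi$ lifts to $\Gamma(B)$, and then to $\Gamma(R)$. After changing $x$ and the two bases, we have $d\equiv\phi(x)\pmod{\mf a^2}$.

Let $h$ be the row of generators of $I$ presented by $d$. We have $I\subseteq\mf a^t$, because this holds on $Z$ and $R/\mf a^t$ has positive depth. Identify $\operatorname{gr}_{\mf a}R$ with $B\otimes S$. The class $\bar h$ of $h$ in degree $t$ satisfies $\bar h\phi=0$. Since $\Hom(J,S)=S$, this gives $\bar h=uf$ with $u\in B$. At every point of $Z$ the ideal $I$ has type $J_t$, so $u$ is a unit there. As $\dim B\geq2$, the element $u$ is a unit. After rescaling $h$, we have the case $j=1$ of
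\begin{equation}\label{eq:approx}
h\equiv f(x)\pmod{\mf a^{t+j}},\qquad d\equiv\phi(x)\pmod{\mf a^{1+j}}.
\end{equation}

\emph{Step 3: the higher terms.}
Assume \eqref{eq:approx} for some $j\geq1$. Let $f'$ and $\phi'$ be the classes of the two differences in $B\otimes S$, in degrees $t+j$ and $1+j$. From $hd=0$ we get $f'\phi+f\phi'=0$. So $f'$ defines a homomorphism $B\otimes J\to B\otimes S/J$. By rigidity,
\[
f'=\sum_iw_i\frac{\partial f}{\partial x_i}+fA,
\]
where the $w_i\in B\otimes S$ have degree $j+1$, and $A$ is a matrix with entries of degree $j$.

Lift the $w_i$ and $A$ to $\mf a^{j+1}$ and $\mf a^j$. Replace $x$, $h$, $d$ by $x+w$, $h(1+A)^{-1}$, $(1+A)d$. This preserves \eqref{eq:approx} and makes $f'=0$. Now $f\phi'=0$, so $\phi'=\phi C$ for a matrix $C$ with entries of degree $j$. Lifting $C$ and replacing $d$ by $d(1+C)^{-1}$ gives \eqref{eq:approx} for $j+1$.

These changes converge because $R$ is complete. In the limit $h=f(x)$, where $x$ is a regular sequence generating $\mf a$.
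\end{proof}

\end{document}
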